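\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{Joint distribution of the delay times and the dwell times at several
energies for wave reflection from a long random potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain in closed form the joint distribution, at any number of energies, of
the reflection amplitudes, the Wigner delay times and the dwell times of a
semi-infinite conductor with a Gaussian white-noise potential. This
distribution was previously known at one energy only. The result uses no random
phase approximation, and holds for any disorder strength, any uniform
absorption and any number of channels. For one channel and weak disorder it
becomes a universal many-energy form of the known delay time law, from which we
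calculate the energy correlation of the inverse delay time. It also implies
that the levels of the closed sample, together with their weights at the
boundary, form an exact Poisson process.
\end{abstract}
\maketitle

\section{Introduction}

The time for which a scatterer holds a wave can be defined in more than one
way. For total reflection, with amplitude $R=e^{i\phi}$, the Wigner delay time
$\tau_w$ is the energy derivative of the phase, while the dwell time $\tau_d$
is the probability stored in the scatterer per unit incident flux
\cite{wigner}. The latter can be read off from the loss caused by a weak
uniform imaginary potential $-i\eta$. In units with $\hbar=2m=1$,
\begin{equation}\label{times}
\tau_w=\lim_{\eta\to0^+}\frac{\partial\arg R}{\partial E},\qquad
\tau_d=-\lim_{\eta\to0^+}\frac{\ln|R|^2}{2\eta}.
\end{equation}
We apply these definitions to a semi-infinite disordered conductor. There, both
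times fluctuate strongly from sample to sample, and also from one energy to the
next within a sample. A wavepacket, or a sweep of the frequency, probes many
energies in the same sample. Its statistical description therefore calls for
the joint distribution at several energies.

Most earlier work concerns a single energy (see \cite{review} for a review).
Jayannavar {\it et al.} \cite{jvk} found a $\tau^{-2}$ tail, and Comtet and
Texier \cite{ct} obtained the complete one-channel law
\begin{equation}\label{known}
P(\tau)=\frac{\tau_\xi}{\tau^2}\exp\Big(-\frac{\tau_\xi}{\tau}\Big).
\end{equation}
Here $\tau_\xi=2k/D$, with $E=k^2$ and $\langle V(x)V(x')\rangle=2D\delta(x-x')$,
and the disorder must be weak in the sense that $\alpha=E\tau_\xi\gg1$.
Ramakrishna and Kumar \cite{rk} showed that a consistent random phase
approximation (RPA) leads to Eq.~(\ref{known}). They also found numerically
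that the two times have different distributions for strong disorder near a band
edge, where $\tau_w$ can be negative. The weak-disorder theory was extended to
$N$ channels in Refs.~\cite{multi}.

The restriction to weak disorder has recently been lifted. Following work with
Le Doussal \cite{fld}, Fyodorov \cite{fyodorov} found the exact stationary
distribution of the boundary admittance of an $N$-channel white-noise wire at
one complex energy. This determines the statistics of $R$, $\tau_w$ and
$\tau_d$ at that energy, and it is the result closest to ours. Grabsch
\cite{grabsch} has obtained the Lyapunov spectrum of the same model in the
unitary class. For reflection at two energies, the results known to us are
confined to weak disorder, and concern the phase difference \cite{berezinskii}
or the average $\langle R(E)R^*(E')\rangle$ \cite{pulse}. We know of no formula
for the joint distribution of the delay times at two energies, even within the
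RPA.

Here we solve the problem for any number $n$ of energies. We first derive the
joint density of the admittances of an absorbing $N$-channel sample,
Eq.~(\ref{main}). It is an elementary function of the matrix of overlaps of the
scattering states, and its case $n=1$ is the law of Ref.~\cite{fyodorov}. We
then remove the absorption and obtain the joint density of the phases and the
times at arbitrary disorder, Eq.~(\ref{exact}). Its weak-disorder limit,
Eq.~(\ref{univ}), extends Eq.~(\ref{known}) to $n$ energies and gives the
correlation function of $1/\tau$ explicitly. Finally, we treat all energies at
once and show that the spectral measure at the boundary is a gamma process.

\section{Joint distribution at several energies for an absorbing sample}
\label{sec:abs}

The sample occupies $x>0$ and has the Hamiltonian
\begin{equation}\label{model}
{\cal H}=-\frac{d^2}{dx^2}+h+V(x),\qquad V=\sum_aV_ae_a,\qquad
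\langle V_a(x)V_b(x')\rangle=2D\,\delta_{ab}\,\delta(x-x').
\end{equation}
The $V_a$ are real Gaussian white noises of zero mean. The $e_a$ are a basis,
with $\Tr e_ae_b=\delta_{ab}$, of the space ${\cal S}$ of real symmetric
$N\times N$ matrices or, without time-reversal symmetry, of Hermitian ones. We
put $\kappa=N+1$ in the first case and $\kappa=2N$ in the second, so that
$\sum_ae_a^2=\kappa/2$. The constant matrix $h\in{\cal S}$ is arbitrary and
allows for unequal channel thresholds.

At a complex energy $\zeta=E+i\eta$ with $\eta>0$, let $\Psi(x)$ be the
square-integrable $N\times N$ solution of ${\cal H}\Psi=\zeta\Psi$ with
$\Psi(0)=1$. The admittance is $M(\zeta)=\Psi'(0)$. Matching to a clean lead
gives the reflection matrix, which for $h=0$ is
\begin{equation}\label{R}
R=(k+iM)(k-iM)^{-1}.
\end{equation}
Take $n$ distinct energies $\zeta_j=E_j+i\eta_j$ and write
$M_j=M(\zeta_j)=X_j+i\eta_jY_j$, with $X_j,Y_j\in{\cal S}$. We form the
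Hermitian $nN\times nN$ matrix $\Gamma$ with blocks
\begin{equation}\label{Gamma}
\Gamma_{ij}=\frac{M_j-M_i^\dagger}{\zeta_j-\bar\zeta_i},\qquad \Gamma_{jj}=Y_j .
\end{equation}
With the block rows $J=(1,\dots,1)$ and $m=(M_1,\dots,M_n)$, and the block
diagonal matrix $\hat\zeta=\diag(\zeta_j)$, we define the $N\times N$ matrices
\begin{equation}\label{ABCF}
A=J\Gamma^{-1}J^\dagger,\quad B=m\Gamma^{-1}J^\dagger,\quad
C=m\Gamma^{-1}m^\dagger,\quad F=J\hat\zeta\,\Gamma^{-1}J^\dagger,
\end{equation}
and the real function
\begin{equation}\label{S}
S_n=\re\Tr\big[\,C+F-hA+AB+\tfrac13A^3\,\big].
\end{equation}
Our main result is that, for all $n$, $N$, $h$ and $D>0$, the joint probability
density with respect to $\prod_jdX_j\,dY_j$ is
\begin{equation}\label{main}
P_n=\prod_{i<j}\left|\frac{\zeta_j-\zeta_i}{\zeta_j-\bar\zeta_i}\right|^{N\kappa}
\frac{(\det\Gamma)^{-\kappa}\,e^{-S_n/D}}{\prod_j{\cal Z}(\zeta_j)}
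\end{equation}
on the domain $\Omega_n=\{\Gamma>0\}$, and zero outside it.

The constant ${\cal Z}$ is fixed by the case $n=1$. There $A=Y^{-1}$,
$dA=(\det Y)^{-\kappa}dY$ and
\begin{equation}\label{S1}
S_1=\Tr\big[(X+\tfrac12A)A(X+\tfrac12A)+(E-h)A+\tfrac1{12}A^3+\eta^2Y\big],
\qquad {\cal Z}(\zeta)=\int dX\!\int_{A>0}\!dA\;e^{-S_1/D}.
\end{equation}
For $h=0$ this is Fyodorov's density \cite{fyodorov}. The Gaussian integral
over $X$ gives a factor proportional to
$\prod_ia_i^{-1/2}\prod_{i<j}(a_i+a_j)^{-\beta/2}$, where the $a_i$ are the
eigenvalues of $A$ and $\beta=1,2$ in the two classes. As $dA$ contains
$\prod_{i<j}|a_i-a_j|^\beta$, the constant ${\cal Z}$ is finite even at
$\eta=0$.

The derivation of Eq.~(\ref{main}) has four parts. We show that a long sample
forgets its far end, that $P_n$ is normalized, that it solves the stationary
Fokker--Planck equation, and that these facts identify it as the distribution.

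We begin with the far end, using Weyl's nesting argument. Any two solutions
obey Green's identity
\begin{equation}\label{green}
(\zeta_j-\bar\zeta_i)\int_0^L\Psi_i^\dagger\Psi_j\,dx
=\big[\Psi_i'^\dagger\Psi_j-\Psi_i^\dagger\Psi_j'\big]_0^L .
\end{equation}
With probability one there are infinitely many intervals $[l,l+1]$ on which
$W(x)=\int_l^xV$ has norm at most one. On such an interval a vector solution
$\psi$ and $p=\psi'-W\psi$ obey the system $\psi'=W\psi+p$,
$p'=(h-\zeta-W^2)\psi-Wp$, whose coefficients are bounded. It follows that
$|\psi(l)|^2+|\psi'(l)|^2\le{\rm const}\int_l^{l+1}|\psi|^2$. (For initial data
of unit norm, $\psi$ and $p$ are uniformly Lipschitz. A small integral would
make $\psi$, then $\int p$, and then $p$ uniformly small, which is impossible.)
For square-integrable solutions the term at $L$ in Eq.~(\ref{green}) therefore
vanishes along a sequence $L\to\infty$. In particular, for $\eta>0$, such a
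solution with $\psi(0)=0$ is identically zero.

Now terminate the sample at $x=L$ by an admittance with positive imaginary
part, where $\im M=(M-M^\dagger)/2i$. Green's identity on $[x,L]$ shows that
$\Psi(x)$ is invertible throughout. The admittance at the front then satisfies
$\im M\ge\eta\int_0^L\Psi^\dagger\Psi$, where $\Psi(0)=1$ and $\Psi'(0)=M$. The
right side grows quadratically with $M$, so this inequality defines a compact
set, which shrinks as $L$ increases. A point common to all these sets gives a
square-integrable solution, and we have just seen that there is at most one.
Hence $M(\zeta)$ exists and is the limit of the front admittance for every such
termination. Moreover $\Gamma_{ij}=\int_0^\infty\Psi_i^\dagger\Psi_j\,dx$. If
the terminations at the $n$ energies have a matrix $\Gamma^{(L)}>0$, then at
the front
$\Gamma_{ij}=\int_0^L\Psi_i^\dagger\Psi_j\,dx+\Psi_i(L)^\dagger\Gamma^{(L)}_{ij}\Psi_j(L)$.
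A slab of any thickness thus maps $\Omega_n$ into itself.

Next we normalize $P_n$ by eliminating one energy. Write $\zeta_1=E+i\eta$,
$M_1=X+i\eta Y$ and $A_1=Y^{-1}$. For $j\ge2$ put
$r_j=(\zeta_j-\zeta_1)(\zeta_j-\bar\zeta_1)$ and
\begin{equation}\label{schur}
K_j=M_j-X-(\zeta_j-E)Y,\qquad
\tilde M_j=X+A_1-(\zeta_j-E)Y-r_jYK_j^{-1}Y .
\end{equation}
This is a step of the Schur--Nevanlinna algorithm \cite{akhiezer}, with a
particular choice of the additive constant. It preserves the symmetry of the
matrices in the time-reversal invariant case. Below, a tilde marks quantities
built from $\tilde M_2,\dots,\tilde M_n$ at the energies
$\zeta_2,\dots,\zeta_n$, and the index 1 marks those built from $M_1$ alone. We
shall use Eq.~(\ref{Gamma}) in the form
\begin{equation}\label{disp}
\Gamma\hat\zeta-\hat\zeta^\dagger\Gamma=J^\dagger m-m^\dagger J .
\end{equation}

Let $\Theta_j=1-A_1\Gamma_{1j}=-A_1K_j/(\zeta_j-\bar\zeta_1)$. Suppose that
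$\Theta_jv=0$, and let $y$ have the blocks $-v$ in the first place, $v$ in the
$j$th place and zero elsewhere. Then $Jy=0$ and $(\Gamma y)_1=0$, so that
Eq.~(\ref{disp}) gives $\eta_j\,y^\dagger\Gamma y=0$. Hence $\Theta_j$ and
$K_j$ are invertible on $\Omega_n$. Let $T$ be the matrix whose block column
$j=2,\dots,n$ has $1-\Theta_j^{-1}$ in the first place, $\Theta_j^{-1}$ in the
$j$th place and zero elsewhere. The first block row of $\Gamma T$ vanishes.
Using $M_j-M_1=K_j+(\zeta_j-\zeta_1)Y$ we also find
\begin{equation}\label{JT}
(JT)_j=1,\qquad (mT)_j=\tilde M_j-A_1,\qquad
(J\hat\zeta T)_j=\zeta_j+A_1(\tilde M_j-A_1-M_1^\dagger).
\end{equation}
Multiplying Eq.~(\ref{disp}) by $T^\dagger$ and $T$ now gives
$T^\dagger\Gamma T=\tilde\Gamma$. Thus $\Gamma$ is congruent to
$\diag(Y,\tilde\Gamma)$, and
\begin{equation}\label{inv}
\Gamma^{-1}=\diag(A_1,0)+T\tilde\Gamma^{-1}T^\dagger,\qquad
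\det\Gamma=\det Y\,\det\tilde\Gamma\,\prod_{j\ge2}|\det\Theta_j|^2 .
\end{equation}
Conversely, if $\tilde\Gamma>0$ then $\tilde M_j+(\zeta_j-E)Y$ has a positive
imaginary part, and Eq.~(\ref{schur}) can be solved uniquely for $K_j$. The
elimination is therefore a bijection from $\Omega_n$ onto
$\Omega_1\times\Omega_{n-1}$.

Inserting Eqs.~(\ref{JT}) and (\ref{inv}) in Eq.~(\ref{ABCF}), we get
\begin{align}
A&=A_1+\tilde A, &
C&=C_1+\tilde C-A_1\tilde B^\dagger-\tilde BA_1+A_1\tilde AA_1,\nonumber\\
B&=B_1+\tilde B-A_1\tilde A, &
F&=F_1+\tilde F+A_1\tilde B-(A_1^2+B_1^\dagger)\tilde A. \label{split}
\end{align}
Under $\re\Tr$, the mixed terms coming from $C$, $F$, $AB$ and $A^3/3$ are, in
this order,
\[
-2A_1\tilde B+A_1^2\tilde A,\qquad
A_1\tilde B-A_1^2\tilde A-B_1\tilde A,\qquad
A_1\tilde B+B_1\tilde A-A_1^2\tilde A-A_1\tilde A^2,\qquad
A_1^2\tilde A+A_1\tilde A^2 .
\]
Their sum is zero, so that $S_n=S_1+\tilde S_{n-1}$. At fixed $M_1$ we have
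$\delta\tilde M_j=r_jYK_j^{-1}\,\delta M_j\,K_j^{-1}Y$. The real Jacobian of
this map is
\[
|r_j|^{N\kappa}\left|\frac{\det Y}{\det K_j}\right|^{2\kappa}
=\left|\frac{\zeta_j-\zeta_1}{\zeta_j-\bar\zeta_1}\right|^{N\kappa}
|\det\Theta_j|^{-2\kappa}.
\]
Writing $dM_j$ for $dX_j\,dY_j$, we conclude that
\begin{equation}\label{factor}
P_n\prod_{j\ge1}dM_j=P_1(M_1)\,dM_1\times
P_{n-1}(\tilde M_2,\dots,\tilde M_n)\prod_{j\ge2}d\tilde M_j .
\end{equation}
By induction, $P_n$ has total weight one. Equation (\ref{split}) has a second
consequence. The matrix
\begin{equation}
G=A^2+B+B^\dagger
\end{equation}
satisfies $G=G_1+\tilde G$, with $G_1=A_1^2+XA_1+A_1X$. Hence $G\in{\cal S}$ in
both symmetry classes.

We turn to the Fokker--Planck equation. Adding a thin slice at the front of the
sample gives the invariant imbedding equations
\begin{equation}\label{riccati}
\frac{dM_j}{dL}=\zeta_j-h+M_j^2-V,\qquad j=1,\dots,n,
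\end{equation}
with the same noise for every $j$. Let a dot denote the derivative along the
flow with $V=0$, and let $\nabla$ be the gradient with respect to a common
shift $M_j\to M_j+\Xi$, $\Xi\in{\cal S}$. The map
$\delta M\to M\delta M+\delta M\,M$ has complex trace $\kappa\Tr M$. The flow
therefore has divergence $\chi=2\kappa\sum_j\re\Tr M_j$, and the stationary
equation reads
\begin{equation}\label{fp}
D\nabla^2P-\dot P-\chi P=0 .
\end{equation}
A common shift leaves $\Gamma$ unchanged and adds $\Tr(\Xi G+\Xi A\Xi)$ to
$S_n$. Since $G\in{\cal S}$, this gives
\begin{equation}\label{grad}
|\nabla S_n|^2=\Tr G^2,\qquad \nabla^2S_n=\kappa\Tr A .
\end{equation}
With $\hat M=\diag(M_j)$, the flow acts as $\dot m=J\hat\zeta-hJ+m\hat M$ and
$\dot\Gamma=J^\dagger J+\hat M^\dagger\Gamma+\Gamma\hat M$. Setting
$U=J\hat\zeta\,\Gamma^{-1}m^\dagger$, we obtain
\begin{align}
\dot A&=-G, & \dot C&=U+U^\dagger-hB^\dagger-Bh-BB^\dagger,\nonumber\\
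\dot B&=F-hA-BA-C, & \dot F&=-U-U^\dagger-FA-B^2+CA .
\end{align}
The last of these uses $m\hat\zeta\,\Gamma^{-1}J^\dagger=U^\dagger+B^2-CA$,
which is Eq.~(\ref{disp}) multiplied by $m\Gamma^{-1}$ on the left and by
$\Gamma^{-1}J^\dagger$ on the right. In $\dot S_n$ all terms containing $U$,
$F$, $C$ or $h$ cancel under the trace, leaving
\begin{equation}\label{Sdot}
\dot S_n=-\re\Tr(2GB+GA^2)=-\Tr G^2 .
\end{equation}
Further, $\kappa\Tr(\Gamma^{-1}\dot\Gamma)=\kappa\Tr A+\chi$. Equations
(\ref{grad}) and (\ref{Sdot}) then yield
\[
\frac{D\nabla^2P_n}{P_n}=\frac{\Tr G^2}{D}-\kappa\Tr A
=\frac{\dot P_n}{P_n}+\chi ,
\]
which is Eq.~(\ref{fp}).

It remains to show that this solution is the actual distribution. Let
$\Phi_L:\Omega_n\to\Omega_n$ be the random map which takes the terminations at
$x=L$ to the admittances at $x=0$. Its inverse $m\mapsto m(L)$ is found by
integrating Eq.~(\ref{riccati}) in the opposite direction, into the sample, and
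has the Jacobian ${\cal J}(L)=\exp(-\int_0^L\chi\,dx)$. For a bounded
continuous $f\ge0$, a change of variables gives
\[
\int P_n(m')\,f(\Phi_Lm')\,dm'
=\int f(m)\,P_n(m(L))\,{\cal J}(L)\,
{\bf 1}\{m(x)\in\Omega_n\ \text{for}\ x\le L\}\,dm .
\]
By It\^o's formula and Eq.~(\ref{fp}), $P_n(m(x)){\cal J}(x)$ is a non-negative
local martingale until the trajectory leaves $\Omega_n$ or diverges. The
disorder average of the right side is therefore at most $\int fP_n$. On the
left, $\Phi_Lm'$ tends to $(M(\zeta_1),\dots,M(\zeta_n))$ for every $m'$, and
$\int P_n=1$. Fatou's lemma gives
$\langle f(M(\zeta_1),\dots,M(\zeta_n))\rangle\le\int fP_n$. Two probability
measures ordered in this way are equal. This establishes Eq.~(\ref{main}).

Equation (\ref{factor}) now says that the random function $\tilde M(\cdot)$ is
independent of $M(\zeta_1)$ and has the same distribution as $M(\cdot)$ itself.
Properties of this kind are known for Brownian queues \cite{oy} and for the
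Schur parameters of the circular ensembles \cite{kn}. The behaviour of white
noise under the related double commutation transform has been used in
Ref.~\cite{kdv} for a different purpose.

\section{Total reflection: The delay and dwell times for strong and weak
disorder}
\label{sec:real}

To remove the absorption we use the spectral representation
\begin{equation}\label{spec}
M(\zeta)={\rm const}+\int\Big[\frac1{\epsilon-\zeta}
-\frac{\epsilon}{1+\epsilon^2}\Big]d\sigma(\epsilon),\qquad
\Gamma_{ij}=\int\frac{d\sigma(\epsilon)}
{(\epsilon-\bar\zeta_i)(\epsilon-\zeta_j)} .
\end{equation}
It holds because $M$ is analytic with a positive imaginary part. A term linear
in $\zeta$ is absent, since Eq.~(\ref{S1}) forces $Y\to0$ as $\eta\to\infty$.
The positive matrix measure $\sigma$ is the spectral measure of the sample
closed by a hard wall at $x=0$ \cite{weidmann}.

Fix distinct real energies $E_j$ and let $\eta_j=\eta$ decrease to zero. Then
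$Y_j$ increases to $\int d\sigma/(\epsilon-E_j)^2$. This limit is finite with
probability one, because $P_1$ converges to a normalized density. By dominated
convergence in Eq.~(\ref{spec}), $M(E_j+i\eta)$ tends to a matrix
$X_j\in{\cal S}$, its energy derivative tends to $Y_j$, and $\Psi_j$ converges
in mean square on the half-line to a solution at energy $E_j$. Hence $\Gamma$
tends to the matrix
\begin{equation}\label{loewner}
\Gamma_{jj}=Y_j,\qquad \Gamma_{ij}=\frac{X_i-X_j}{E_i-E_j}\quad(i\ne j).
\end{equation}
This is still a matrix of overlaps of solutions with different energies. Such
solutions are linearly independent, so $\Gamma>0$ and no probability collects
on $\det\Gamma=0$. On compact subsets of $\{\Gamma>0\}$ the density
(\ref{main}) converges uniformly. Therefore {\it Eq.~(\ref{main}) holds also at
real energies}, with $\Gamma$ given by Eq.~(\ref{loewner}) and with the first
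product equal to one. Through Eq.~(\ref{R}), it gives the joint distribution of
the reflection matrices and their energy derivatives, and so of the
Wigner--Smith matrices.

For the rest of this Section we take one channel, with $h=0$ and $E_j=k_j^2>0$.
Then $\kappa=2$, and Eq.~(\ref{S1}) gives
\begin{equation}\label{idos}
{\cal Z}(E)=\sqrt{\pi D}\int_0^\infty\frac{da}{\sqrt a}\,
e^{-(Ea+a^3/12)/D}=\frac{D}{{\cal N}(E)},
\end{equation}
where ${\cal N}$ is the integrated density of states of Frisch, Lloyd and
Halperin \cite{halperin}. Equations (\ref{times}) and (\ref{R}) give
$X=k\tan(\phi/2)$ and the familiar relations \cite{review}
\begin{equation}\label{smith}
\tau_d=\frac{2kY}{k^2+X^2},\qquad \tau_w=\tau_d-\frac{\sin\phi}{2E}.
\end{equation}
Let $\phi_j\in(-\pi,\pi)$ and $\tau_j$ be the phase and the dwell time at
$E_j$. Put $u_j=\sqrt{2/k_j}\cos(\phi_j/2)$, $v_j=\sqrt{2k_j}\sin(\phi_j/2)$
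and $Q_{ij}=u_iu_j\Gamma_{ij}$, that is,
\begin{equation}
Q_{jj}=\tau_j,\qquad Q_{ij}=\frac{v_iu_j-u_iv_j}{E_i-E_j}\quad(i\neq j).
\end{equation}
Since $dX_j\,dY_j=u_j^{-4}d\phi_j\,d\tau_j$, the joint density of the phases
and the dwell times is, for $Q>0$,
\begin{equation}\label{exact}
P(\{\phi_j,\tau_j\})=\frac{\prod_j{\cal N}(E_j)}{D^n(\det Q)^2}
\exp\Big\{-\frac1D\Big[\sum_{i,j}(Q^{-1})_{ij}(v_iv_j+E_iu_iu_j)
+AB+\frac{A^3}3\Big]\Big\},
\end{equation}
with $A=u\cdot Q^{-1}u$ and $B=v\cdot Q^{-1}u$. The joint density of the phases
and the Wigner times is the same expression with
$\tau_j=\tau_{w,j}+\sin\phi_j/2E_j$. Both are exact for every disorder
strength.

Two consequences bear on the numerical findings of Ref.~\cite{rk}. First, when
all the times become large at fixed energies, $Q^{-1}\to0$ and both densities
approach $\prod_j{\cal N}(E_j)/(D\tau_j^2)$, uniformly in the phases. Long
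delays thus have the same $\tau^{-2}$ tail for the two times. They come with
uniform phases and are independent at different energies, however strong the
disorder.

Second, the Wigner time is negative with non-zero probability for every $D$.
This needs only the case $n=1$, where the event is $0<\phi<\pi$,
$\tau_d<\sin\phi/2E$. In this region $S_1/D$ decreases with $\tau_d$. On the
boundary $\tau_d=\sin\phi/2E$ it equals $\alpha[y+3/y+4/(3y^3)]$ with
$y=\tan(\phi/2)$, and the minimum is at $y=2$. Laplace's method gives
\begin{equation}
\ln{\rm Prob}(\tau_w<0)=-\tfrac{11}{3}\,\alpha+o(\alpha),\qquad\alpha\to\infty .
\end{equation}
Negative delays are therefore exponentially rare away from the edge of the
spectrum, in qualitative agreement with the lattice results of Ref.~\cite{rk}.

We now take the weak-disorder limit. Set $E_j=E+\omega_j/\tau_\xi$ and
$\tau_j=\tau_\xi t_j$, and let $\alpha\to\infty$ at fixed distinct $\omega_j$.
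Then ${\cal N}(E_j)/(D\tau_\xi)\to1/2\pi$, and $Q/\tau_\xi$ tends to the matrix
\begin{equation}
q_{jj}=t_j,\qquad
q_{ij}=\frac{2\sin[(\phi_i-\phi_j)/2]}{\omega_i-\omega_j}\quad(i\neq j).
\end{equation}
The terms $AB/D$ and $A^3/3D$ are of order $\alpha^{-1}$ and $\alpha^{-2}$, and
$(\tau_w-\tau_d)/\tau_\xi$ is of order $\alpha^{-1}$. For either time, the
density of $\{\phi_j,t_j\}$ therefore converges almost everywhere to
\begin{equation}\label{univ}
p_n=\frac{1}{(2\pi)^n(\det q)^2}
\exp\Big[-\sum_{i,j}(q^{-1})_{ij}\cos\frac{\phi_i-\phi_j}2\Big],\qquad q>0 .
\end{equation}
For $n=1$ this is Eq.~(\ref{known}).

No probability is lost in this limit, as a direct integration shows. Let
${\bf e}_j=(\cos\frac{\phi_j}2,\sin\frac{\phi_j}2)$, and let $q'$ be $q$
without its last row and column. Measure the $\omega_i$ from $\omega_n$. For a
vector ${\bf e}$ in the plane, define
$y_i({\bf e})=2\,{\bf e}\wedge{\bf e}_i/\omega_i$ for $i<n$, where $\wedge$ is
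the oriented area, and the linear map
${\cal T}{\bf e}={\bf e}-\sum_{i<n}[q'^{-1}y({\bf e})]_i\,{\bf e}_i$. As
$q_{in}=y_i({\bf e}_n)$, block inversion of $q$ gives
\begin{equation}\label{step}
p_n=p_{n-1}\,\frac{1}{2\pi s^2}\exp\Big(-\frac{|{\cal T}{\bf e}_n|^2}{s}\Big),
\qquad s=t_n-y({\bf e}_n)\cdot q'^{-1}y({\bf e}_n)>0 .
\end{equation}
Integrating over $s$, and then over $\phi_n$, leaves $p_{n-1}/|\det{\cal T}|$.
To find the determinant, take two vectors ${\bf e},{\bf f}$ and put
$z=q'^{-1}y({\bf e})$ and $z'=q'^{-1}y({\bf f})$. Using
$2\,{\bf e}_i\wedge{\bf e}_j=(\omega_j-\omega_i)q_{ij}$, we have
\[
2({\cal T}{\bf e}\wedge{\cal T}{\bf f}-{\bf e}\wedge{\bf f})
=\sum_i\omega_i\big[z_iy_i({\bf f})-z_i'y_i({\bf e})\big]
+\sum_{i,j}(\omega_j-\omega_i)z_iq_{ij}z_j'=0 .
\]
So $\det{\cal T}=1$ and $p_n$ is normalized. By Scheff\'e's lemma, the
convergence to Eq.~(\ref{univ}) holds in total variation.

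For two energies, with $\omega=\omega_1-\omega_2$ and $\delta=\phi_1-\phi_2$,
Eq.~(\ref{univ}) becomes
\begin{equation}\label{two}
p_2=\frac1{4\pi^2\Delta^2}\exp\Big[-\frac{t_1+t_2-2\omega^{-1}\sin\delta}{\Delta}\Big],
\qquad \Delta=t_1t_2-\frac4{\omega^2}\sin^2\frac\delta2>0 .
\end{equation}
Averages are most easily taken in the variables $a=1/t_1$,
$b=|{\cal T}{\bf e}_2|^2/s$ and $c=\cot(\delta/2)-2a/\omega$, for which
$|{\cal T}{\bf e}_2|^2=(1+c^2)\sin^2(\delta/2)$. By Eq.~(\ref{step}) these
three are independent. The variables $a$ and $b$ are exponential with unit
mean, $c$ has the Cauchy density $1/[\pi(1+c^2)]$, and
\begin{equation}\label{abc}
\frac1{t_1}=a,\qquad
\frac1{t_2}=b\,\frac{1+(c+2a/\omega)^2}{\rho^2+c^2},\qquad
\rho=\sqrt{1+4ab/\omega^2}.
\end{equation}
The average of $(\rho^2+c^2)^{-1}$ over $c$ is $1/[\rho(\rho+1)]$, and that of
$(1+c^2)/(\rho^2+c^2)$ is $1/\rho$. The average of $1/t_2$ over $c$ is
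consequently $a+(b-a)/\rho$. Symmetrizing in $a$ and $b$ gives
$\langle1/t_1t_2\rangle=2-\frac12\langle(a-b)^2/\rho\rangle$. We substitute
$a,b=\frac12re^{\pm\theta}$ and integrate over $\theta$, which produces the
modified Bessel function ${\rm K}_1$. The covariance of the inverse delay times
in the limit law is then
\begin{equation}\label{corr}
\Big\langle\frac1{t_1t_2}\Big\rangle
-\Big\langle\frac1{t_1}\Big\rangle\Big\langle\frac1{t_2}\Big\rangle
=1-\frac{|\omega|}2\int_0^\infty\frac{r^2\,{\rm K}_1(r)}{\sqrt{r^2+\omega^2}}\,dr,
\qquad \omega=(E_1-E_2)\tau_\xi .
\end{equation}
It behaves as $1-\pi|\omega|/4$ for small $\omega$ and as $4/\omega^2$ for
large $\omega$. The origin of the cusp is seen in Eq.~(\ref{abc}), where
$(1/t_2-1/t_1)/\omega\to c$ as $\omega\to0$. The slope of $1/\tau$ against
energy is a standard Cauchy variable, independent of $\tau$, and has no
variance.

\section{All energies at once: The levels and their boundary weights}

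We return to arbitrary $N$, $h$ and $D$, and determine the distribution of the
measure $\mu=\Tr\sigma$. A normalized eigenstate $\psi_l$ of the closed sample,
with energy $\epsilon_l$, contributes to $\mu$ an atom of weight
$w_l=|\psi_l'(0)|^2$. We shall show that, for continuous $f\ge0$ of compact
support,
\begin{equation}\label{gamma}
\Big\langle\exp\Big(-\int f\,d\mu\Big)\Big\rangle
=\exp\Big(-\int\ln(1+Df)\,d\nu\Big),\qquad \nu=\frac{\langle\mu\rangle}{D}.
\end{equation}
This is the Laplace functional of a gamma process. A lattice counterpart is due
to Nakano, Trinh and Trinh \cite{ntt}, who showed that the Jacobi matrices of
the high-temperature beta ensembles have Dirichlet processes as spectral
measures. Our argument goes through the behaviour of $\mu$ under multiplication
by a function, a property of the gamma process studied by Tsilevich, Vershik
and Yor \cite{tvy}.

Apply Eq.~(\ref{schur}) with $\zeta_1=\zeta=E+i\eta$ and with a variable energy
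$z$ in place of $\zeta_j$. The ratio $K/r$ is the second divided difference of
$M$ at $\zeta$, $\bar\zeta$ and $z$. By Eq.~(\ref{spec}) we therefore have
\begin{equation}
\int\frac{d\sigma(\epsilon)}{|\epsilon-\zeta|^2(\epsilon-z)}
=Y\big[X+Y^{-1}-(z-E)Y-\tilde M(z)\big]^{-1}Y .
\end{equation}
The right side determines the measure $\sigma/|\epsilon-\zeta|^2$, and it does
not contain $\eta$ explicitly. The function $\tilde M$ is independent of
$(X,Y)$, and its distribution does not depend on $\eta$. The density of $(X,Y)$
depends on $\eta$ only through $e^{-\eta^2\Tr Y/D}/{\cal Z}(\zeta)$, where
$\Tr Y=\int d\mu/|\epsilon-\zeta|^2$. Let us compare $\zeta$ with
$\zeta'=E+i\eta'$, and put
$g(\epsilon)=|\epsilon-\zeta'|^2/|\epsilon-\zeta|^2$. For any non-negative
functional ${\cal F}$ it follows that
\[
\langle{\cal F}(\mu/g)\rangle=\frac{{\cal Z}(\zeta)}{{\cal Z}(\zeta')}
\Big\langle{\cal F}(\mu)\exp\Big(-\frac1D\int(g-1)\,d\mu\Big)\Big\rangle .
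\]
Also $\partial\ln{\cal Z}/\partial\eta^2=-\langle\Tr Y\rangle/D
=-\int d\nu/|\epsilon-\zeta|^2$. Integrating this relation, we obtain
\begin{equation}\label{quasi}
\Big\langle{\cal F}(\mu)\exp\Big(-\frac1D\int(g-1)\,d\mu\Big)\Big\rangle
=\exp\Big(-\int\ln g\,d\nu\Big)\,\langle{\cal F}(\mu/g)\rangle .
\end{equation}
If Eq.~(\ref{quasi}) holds for $g_1$ and for $g_2$, it holds for $g_1g_2$,
because $g_1g_2-1=(g_1-1)g_2+(g_2-1)$. It is thus valid for any finite product
of the above factors, with arbitrary $E$, $\eta$ and $\eta'$ in each.

We now set ${\cal F}=1$ and approximate in the norm
$\|f\|=\sup(1+\epsilon^2)|f(\epsilon)|$. Take the $p$th power of a factor with
$\eta'^2=\eta^2+\lambda/p$. Its logarithm tends to
$\lambda/|\epsilon-\zeta|^2$ as $p\to\infty$, for any real $\lambda$. When the
line is mapped to a circle, the functions
$\eta(1+\epsilon^2)/|\epsilon-\zeta|^2$ become the Poisson kernels of the disc,
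whose linear combinations are dense among continuous functions. There are
therefore products $g_p$ with $\|\ln g_p-\ln(1+Df)\|\to0$. For large $p$ we
have $g_p-1\ge-\frac12(1+\epsilon^2)^{-1}$. The exponential on the left of
Eq.~(\ref{quasi}) is then bounded by $\exp[\Tr Y(i)/2D]$, where $Y(i)$ is the
value at $\zeta=i$. This bound has the finite average
${\cal Z}(i/\sqrt2)/{\cal Z}(i)$, and dominated convergence gives
Eq.~(\ref{gamma}).

Since $\ln(1+Df)=\int_0^\infty(1-e^{-wf})e^{-w/D}dw/w$, Eq.~(\ref{gamma}) is
the Laplace functional of a Poisson sum of atoms. The measure $\nu$ has no
atoms, as $Y$ is finite at each fixed real energy. Hence $\mu$ is purely
atomic, and the pairs $(\epsilon_l,w_l)$ form a Poisson process of intensity
\begin{equation}\label{poisson}
\nu(d\epsilon)\;e^{-w/D}\,\frac{dw}{w}.
\end{equation}
For one channel, Eq.~(\ref{S1}) gives
$\eta\langle Y\rangle/\pi\to D/{\cal Z}(E)$ as $\eta\to0$, locally uniformly in
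$E$, so that $\nu(d\epsilon)={\cal N}(\epsilon)\,d\epsilon/D$. Poisson
statistics of localized levels usually arise in a limit where the states are
far apart in space. Equation (\ref{poisson}) involves no such limit, and
includes the states which overlap near the boundary.

\section{Conclusions}

We have determined the joint distribution of the reflection matrices and their
energy derivatives, at any number of energies, for a semi-infinite white-noise
conductor. The solution rests on one structural fact: after the admittance at
one energy has been eliminated, what remains is an independent copy of the
original problem. For one channel this gives the exact joint density of the
phases with either the dwell times or the Wigner times. At weak disorder the
two coincide in the universal form (\ref{univ}), and the inverse times have the
correlation function (\ref{corr}). At any disorder the two share their
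long-time tail, which factorizes over the energies, and the levels with their
boundary weights are exactly Poissonian.

The derivation uses a Gaussian potential which is uncorrelated along the wire
and isotropic in the channels. It does not cover a lattice with general site
disorder or a sample of finite length. We expect Eq.~(\ref{univ}) to hold for
other weak short-range potentials, as Eq.~(\ref{known}) does, but we have shown
it only for white noise.

\end{document}
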